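\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\def\CD{{\cal D}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\d{\delta}
\def\der{\partial}
\def\ad{{\rm ad}}
\def\Der{{\rm Der}}
\def\gr{{\rm gr}\,}
\def\Frac{{\rm Frac}}

\begin{document}

\title{Two generators and two defining relations for the ring of differential operators on a smooth affine algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth irreducible affine algebraic variety of positive dimension over a field of characteristic zero. It is proved that the algebra $\CD(X)$ of differential operators on $X$ has a presentation with {\em two} generators and {\em two} defining relations. If $\dim X\geq 2$, the generators are a function $x$ and a second order operator $u$, and the first relation says that $[x,[x,u]]$ is a polynomial in $x$. For every such $X$ the result is {\em best possible}: each presentation of $\CD(X)$ has at least two generators and at least as many relations as generators.
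\end{abstract}

\section{Introduction}

In what follows, $K$ is an arbitrary field of characteristic zero, $A$ is a {\bf regular} affine domain over $K$ of Krull dimension $d\geq1$, $X={\rm Spec}(A)$, and $\CD=\CD(A)=\bigcup_{r\geq0}\CD_r$ is the ring of differential operators on $A$ with its {\bf order filtration}. We write $\ad(a)(b)=[a,b]=ab-ba$. Recall that $\CD$ is a simple Noetherian domain of Gelfand--Kirillov dimension $2d$, and that $\gr\CD$ is the symmetric algebra of the projective module $\Der_K(A)$ of vector fields (\cite{MR}, Chapter 15). Since $\gr\CD$ is finitely presented, so is $\CD$.

Bavula (\cite{Bav}, Theorem 1.2) gave a finite presentation of $\CD$ in terms of an embedding of $X$ in an affine space. Its generators are the coordinates and certain derivations built from minors of the Jacobi matrix. The numbers of generators and relations grow with the dimension, with the embedding dimension and with the number of equations of $X$. Our main result replaces both numbers by $2$.

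\begin{theorem}\label{main}
The $K$-algebra $\CD(A)$ has a presentation with two generators and two defining relations. More precisely, put $m=1$ if $d\geq2$ and $m=2$ if $d=1$. There are a squarefree polynomial $p\in K[x]$ and an element $s$ of the free algebra $K\langle x,u\rangle$ such that
$$\CD(A)\simeq K\langle x,u\rangle/\big(\ad(x)^{2m}(u)-(2m)!\,p^m,\ s\big).$$
Here $x$ corresponds to an element of $A$, and $u$ to an operator of order $2m$.
\end{theorem}

The next result shows that, for $d\geq 2$, no variety admits a smaller presentation.

\begin{theorem}\label{lower}
Let $d\geq2$. If $\CD(A)$ has a presentation with $g$ generators and $\rho$ relations then $\rho\geq g\geq2$.
\end{theorem}

So, for $d\geq2$, the least number of generators and the least number of defining relations of $\CD(A)$ are both equal to $2$, and they are attained simultaneously.

{\it Remark}. The proof of Theorem \ref{main} involves choices in general position, so it gives no closed formula for $s$ in terms of the equations of $X$. For the Weyl algebras an explicit presentation of the same size is given in Section \ref{secmin}.

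Presentations of bounded size are known for the matrix rings $M_n(\mathbb Z)$, see Kassabov \cite{Kas}. We know of no earlier bound for the number of relations of $\CD(A)$ that is independent of $X$. Two known ideas are used below. One is that a pair with $[x,\zeta]=1$ separates the coefficients of a polynomial in $\zeta$, as in the noncommutative Zariski Lemma (\cite{Bav}, Lemma 3.3). A function $x$ on $X$ usually has critical points, and most of our work concerns the fibres through them, where this separation fails. The other is a lemma of Levasseur and Stafford \cite{LS} (Lemma \ref{LS}).

The generators and the first relation are found in Section \ref{secgen} (Theorem \ref{gen}). In Section \ref{secrel} all remaining relations are compressed into one, which proves Theorem \ref{main}. Section \ref{secmin} contains the proof of Theorem \ref{lower} and two examples.

\section{Two generators for the ring of differential operators}\label{secgen}

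In this section we construct generators $x,u$ of $\CD$ that satisfy the first relation. Many statements have a {\em mirror version}, with left and right interchanged. It is proved by the same argument in the opposite algebra.

Conditions at points are understood over the algebraic closure of $K$. We use the following standard dimension count, referred to as {\bf general position}. Suppose that an affine space over $K$ is mapped affinely to the sections of a vector bundle on a variety $Z$, and is mapped onto each fibre. Let a closed subset of the bundle have codimension $>\dim Z$ in each fibre. Then a general member of any sufficiently large finite dimensional affine subspace avoids this subset. As $K$ is infinite, finitely many such conditions can be met over $K$.

Every subalgebra of $\CD$ is a domain of finite Gelfand--Kirillov dimension, hence a left and right Ore domain.

\begin{lemma}\label{LS}
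(cf. \cite{LS}) Let $B$ be a subalgebra of $\CD$. Suppose that, on both sides, the $B$-module $\CD$ is finitely generated and $\CD/B$ is torsion. Then $B=\CD$.
\end{lemma}

{\it Proof}. Write $\CD=\sum Bd_i$ (a finite sum) and choose $0\neq b\in B$ with all $d_ib\in B$. Then $\CD b\subseteq B$. Similarly $b'\CD\subseteq B$ for some $b'\neq0$. So $\CD=\CD bb'\CD\subseteq B$. $\Box$

\begin{lemma}\label{morse}
There is $x\in A$ whose critical set $\Gamma$ is nonempty and consists of nondegenerate critical points with distinct critical values. If $d=1$, one can also require that $A$ be finite over $K[x]$.
\end{lemma}

{\it Proof}. Take a general polynomial of degree $\leq5$ in generators of $A$. Such polynomials realize all pairs of $2$-jets at two distinct points. A degenerate critical point imposes $d+1$ conditions, and two critical points with equal values impose $2d+1$, so general position applies. The variety of pairs (polynomial, critical point) is \'etale over the space of polynomials wherever the critical point is nondegenerate. Hence a general polynomial has a critical point. For $d=1$ it has a pole at every point at infinity. $\Box$

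Fix such an $x$. Put $\d=\ad(x)$, $\kappa=d+3$, $X^\circ=X\setminus\Gamma$, and
$$\gm=\{\xi(x)\,|\,\xi\in\Der_K(A)\},\qquad C=\{c\in\CD\,|\,\d c=0\},\qquad C_r=C\cap\CD_r .$$
Then $\gm$ is the ideal of $\Gamma$, and $\Bbbk=A/\gm$ is a product of fields, generated over $K$ by the class $\lambda$ of $x$. Fix a squarefree $p\in K[x]$ with
$$p\equiv x-\lambda\ \bmod (x-\lambda)^\kappa\quad\mbox{in }\Bbbk[x].$$
To obtain it, add to any solution of the congruence a general scalar multiple of the $\kappa$th power of the minimal polynomial of $\lambda$. Let $Y$ be the smooth hypersurface $p=0$ in $X^\circ$. Locally on $X^\circ$ the function $x$ is one of a system of \'etale coordinates. So there $C$ is generated by $A$ and the vector fields that kill $x$, and $C/pC$ is the sheaf of differential operators on $Y$.

By the formal Morse Lemma, the $\gm$-adic completion of $A$ is $\Bbbk[[t_1,\ldots,t_d]]$ with $x=\lambda+\sum\mu_it_i^2$, $\mu_i\in\Bbbk^*$. Give $t_i$ {\bf weight} $1$ and $\der_i=\der/\der t_i$ weight $-1$. Let $W_w$ be the set of elements of $\CD$ whose expansion has only terms of weight $\geq w$. Congruences modulo $W_w$ refer to these expansions. The filtration $W$ is multiplicative, and for $w\geq0$
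\begin{equation}\label{W}
\gm^{w+r}\CD_r\subseteq W_w\cap\CD_r\subseteq\gm^w\CD_r\cap\CD_r\gm^w .
\end{equation}
Put $E=\sum t_i\der_i$ and $\Delta=\sum\der_i^2/(4\mu_i)$. Then $\d\Delta=-(E+d/2)$ and $\d^2\Delta=2(x-\lambda)$. Let
$$U=\Big\{u\in\CD_2\ \Big|\ \d^2u=2p,\quad u\equiv\Delta+\sum_{i=1}^dt_1^{i-1}t_i\ \bmod W_{d+1}\Big\}.$$
This set is nonempty. Indeed, approximate the displayed formal operator modulo $\gm^\kappa\CD_2$ by some $u\in \CD_2$. Then $\d^2u-2p\in\gm^{\kappa+2}=\d^2(\gm^\kappa\CD_2)$, so $u$ can be corrected. The set $U$ is stable under adding elements of $\gm^\kappa\CD_2\cap\ker\d^2$.

For $u\in U$, let $B$ be the subalgebra generated by $x$ and $u$, and put
\begin{equation}\label{Q}
h=\d u,\quad \nabla=\ad(h),\quad Q_0=[h,u]-2p'u+p''h,\quad Q_j=\nabla^jQ_0,\quad R_j=[u,Q_{j-1}].
\end{equation}
The relation $\d h=2p$ gives $[f,h]=2pf'$ and $[f,u]=f'h-f''p$ for $f\in K[x]$. Hence this relation alone implies
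\begin{equation}\label{QR}
\d Q_j=0\quad(j\geq0),\qquad \d R_j=Q_j\quad(j\geq1).
\end{equation}
Since $h\in\CD_1$ and $h\equiv-(E+d/2)\bmod W_{d+3}$, the map $\nabla$ preserves each $\CD_r$ and acts on $W_w/W_{w+1}$ as $-w$. It follows that $Q_j\in C_2\cap W_1$. On $A$, the map $\nabla$ is a vector field $\eta$ with $\eta(x)=-2p$. Adding $c\in C_2$ to $u$ does not change $h$ and adds $(\nabla-2p')c$ to $Q_0$.

\begin{lemma}\label{dense}
If $u\in U$ then $\CD=B+W_w$ for all $w$.
\end{lemma}

{\it Proof}. It suffices to show that the graded algebra of $B$ for the filtration $W$ is the whole Weyl algebra $\Bbbk\langle t_i,\der_i\rangle$. It contains the image $\Bbbk$ of $K[x]$. On $W_{-2}/W_{d+1}$ the map $\nabla$ equals $-\ad(E)$. Applying polynomials in $\nabla$ to $u$, we therefore obtain the homogeneous components $\Delta$ and $t_1^{i-1}t_i$. Now $[\Delta,t_1]$ gives $\der_1$, then $\ad(\der_1)^{i-1}(t_1^{i-1}t_i)$ gives $t_i$, and $[\Delta,t_i]$ gives $\der_i$. $\Box$

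The next lemma controls $B$ at infinity. Fix generators $x_1,\ldots,x_q$ of $A$, and let $A_{\leq n}$ be the span of the monomials in them of degree $\leq n$. For a Krull valuation $|\cdot|$ of $\Frac(A)$ that is trivial on $K$, written multiplicatively, put $T=\max|x_r|$.

\begin{lemma}\label{growth}
Let $\eta$ be a vector field, and let $\gn$ be an ideal of finite codimension in $A$ whose elements vanish at all zeros of $\eta$. Let finitely many monic polynomials $L$ in $\eta$ with coefficients in $A$ be given. There is $N'$ with the following property. For each $c\geq0$ there is $y\in\gn$ such that
$$\max_{0\leq i\leq N'}|\eta^iL(y)|\geq T^c$$
for each given $L$ and each valuation with $T>1$.
\end{lemma}

{\it Proof}. Let $g_r\in\gn$ be a nonconstant polynomial in $x_r$, and put $N'=q+d+1$. For $\emptyset\neq I\subseteq\{1,\ldots,q\}$ let $X_I$ be the open set where $g_r\neq0$ for all $r\in I$. Given $a_1,\ldots,a_q\in A$ and an indeterminate $n$, consider the matrix
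$$\big(g_r^{-n}\,\eta^iL(a_rg_r^n)\big)_{0\leq i\leq N',\ r\in I}$$
of regular functions on $X_I\times\mathbb A^1$. As $\eta$ has no zeros on $X_I$ and $L$ is monic, the value of this matrix at a given point is arbitrary when the $a_r$ vary. Matrices of rank $<|I|$ have codimension $N'+2-|I|>d+1$. By general position we can fix the $a_r$ so that all these matrices have rank $|I|$ everywhere. They then have left inverses with regular entries.

Let $n$ be a large integer, $y=\sum_ra_rg_r^n$ and $y_I=\sum_{r\in I}a_rg_r^n$. Given a valuation with $T>1$, take $I=\{r: |g_r|>1\}$, and note that $\max|g_r|\geq T$. There is an integer $c_1$, independent of $n$ and of the valuation, such that
$$T^n\leq\max_{r\in I}|g_r^n|\leq T^{c_1}\max_i|\eta^iL(y_I)|,\qquad \max_i|\eta^iL(y-y_I)|\leq T^{c_1}.$$
The first estimate comes from the left inverse, and the second from $|g_r|\leq1$ for $r\notin I$. So any large $n>2c_1+c$ will do. $\Box$

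\begin{proposition}\label{choice}
Let $d\geq2$. There are $u\in U$ and $N$ for which the following statements and their mirror versions hold.
\begin{enumerate}
\item $C_2=A+\sum_{j=1}^NAQ_j$ locally on $X^\circ$.
\item $Cp+\sum_{j=1}^NCQ_j$ contains a power of $\gm$.
\item $A$ lies in a finitely generated right $B$-submodule of $\CD$.
\end{enumerate}
\end{proposition}

{\it Proof}. We start from any $u\in U$ and modify it three times. The mirror conditions are imposed at the same time.

{\it Step 1}. The field $\eta$ is tangent to $Y$, and its zeros lie in $Y\cup\Gamma$. At a zero $z\in Y$, the map $\nabla$ acts on the fibre of the vector bundle $C_2/A$. This fibre has factors $T_zY$ and $S^2T_zY$, on which the action is induced by the linear part of $\eta|_Y$. Call $z$ {\em good} if the eigenvalues on the fibre are distinct and differ from $0$ and $2p'(z)$. A zero that is not good imposes $d>\dim Y$ conditions on the $1$-jet of $\eta|_Y$.

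Adding $a\xi'\xi$ to $u$, where $a\in\gm^\kappa$ and $\xi,\xi'$ are vector fields with $\xi'(x)=0$, changes $\eta$ by $-a\xi(x)\xi'$. Thus that $1$-jet is arbitrary, and by general position all zeros in $Y$ can be made good. In particular, the zero set $Z$ of $\eta$ is finite. From now on $h$ and $\eta$ do not change.

{\it Step 2}. Let $N={\rm rank}(C_2)+d$, and add to $u$ a general $c\in\gm^\kappa C_2$. At a point $z\notin Z$, the values of $c,\nabla c,\ldots,\nabla^{N+1}c$ are arbitrary, hence so are those of $Q_1,\ldots,Q_N$. By general position, $Q_1,\ldots,Q_N$ span $C_2$ on $X\setminus Z$. At each of the finitely many $z\in Z\cap Y$, the value of $Q_0$ in the fibre of $C_2/A$ is arbitrary, because $\nabla-2p'$ is invertible there. So we may take it to be a cyclic vector for the invertible map $\nabla$. This gives statement 1.

{\it Step 3}. As $d\geq2$, we can mark a point outside $Z$ on each component of $Y$. Let $\gn\subseteq\gm^\kappa$ be a high power of the ideal of $Z$ and the marked points. Adding any $y\in\gn$ to $u$ changes $Q_1,\ldots,Q_N$ by functions that vanish at the marked points. So statement 1 persists, and the $Q_j$ still span $C_2$ at the marked points.

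On $X^\circ$, the module $C/(Cp+\sum_{j=1}^N CQ_j)$ is a module over the differential operators on $Y$. By statement 1 it is generated by $1$ over functions. Hence it is locally free on $Y$ (\cite{HTT}, Theorem 1.4.10). It vanishes at the marked points, so it vanishes on $X^\circ$. Thus statement 2 holds for every $y\in\gn$.

It remains to choose $y$. Before $y$ is added, the $Q_j$ lie in the Noetherian $A$-module $C_2$. So $P(Q_0)=0$ for a monic polynomial $P$ in $\nabla$ with left coefficients in $A$. Let $L$ be the restriction of $P\circ(\nabla-2p')$ to $A$. Take $N'$ from Lemma \ref{growth}, applied to $L$ and its mirror analogue. After $y$ is added,
$$y_i:=\eta^iL(y)=\nabla^iP(Q_0)\in A_{\leq c}B\qquad(0\leq i\leq N'),$$
where the integer $c$ is independent of $y$. Choose $y$ so that $\max|y_i|\geq T^{c+1}$ whenever $T>1$.

Let $\tau$ be an indeterminate. Every valuation ring of $\Frac(A)(\tau)$ that contains $K[\tau,y_i\tau^{c+1}]$ contains all $x_r\tau$. Hence the graded algebra $K[\tau,x_r\tau,y_i\tau^{c+1}]$ is a finite module over $K[\tau,y_i\tau^{c+1}]$, generated by the monomials in the $x_r\tau$ of degree $\leq n_0$, say. Since the $y_i$ commute with $A$, a monomial $y^\alpha$ in them lies in $A_{\leq c|\alpha|}B$. So, for all large $n$,
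$$A_{\leq n}\subseteq\sum_{(c+1)|\alpha|\leq n}A_{\leq n_0}\,y^\alpha\subseteq A_{\leq n_0+cn/(c+1)}B\subseteq A_{\leq n-1}B .$$
Statement 3 follows. $\Box$

\begin{theorem}\label{gen}
Let $m$ be as in Theorem \ref{main}. The algebra $\CD$ is generated by $x$ and an operator $u\in\CD_{2m}$ with $\d^{2m}u=(2m)!\,p^m$ and $u\equiv\Delta^m\bmod W_{1-2m}$.
\end{theorem}

{\it Proof}. {\it The case $d\geq2$}. Take $u$ from Proposition \ref{choice}. We first prove that $\CD=AB$.

Let $z\in X^\circ$, and use the subscript $z$ for localization. By Proposition \ref{choice}.(1), $(C_1)_z\subseteq A_z(B\cap C)$. Hence
$$(C_r)_z=(C_{r-1})_z(C_1)_z\subseteq(C_{r-1})_z(B\cap C),$$
and so $C_z\subseteq A_zB$. For a vector field $\xi$, Proposition \ref{choice}.(2) gives $\d\xi=2c_0p+\sum c_jQ_j$ with all $c_j\in C_z$. By (\ref{QR}), $\xi-c_0h-\sum c_jR_j\in C_z$. Thus $\xi\in C_zB\subseteq A_zB$, and the same induction on the order gives $\CD_z=A_zB$. Consequently, for each $r$ there is $w$ with $\gm^w\CD_r\subseteq AB$.

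Choose vector fields $\xi_i\equiv\der_i\bmod W_0$. By Lemma \ref{dense} there are $r\geq1$ and $b_i\in B\cap\CD_r$ with $\xi_i-b_i\in W_0$. Take $w$ as above and put $\Pi=\nabla(\nabla+1)\cdots(\nabla+w-1)$. By (\ref{W}),
$$\Pi(\xi_i-b_i)\in W_w\cap\CD_r\subseteq AB .$$
As $\Pi b_i\in B$, we get $\Pi\xi_i\in AB\cap\CD_1$. Moreover $\Pi\xi_i\equiv w!\,\der_i\bmod W_0$, so these elements and $1$ generate $\CD_1$ at the points of $\Gamma$. Therefore $\CD_1\subseteq AB$, and $\CD=AB$ by induction on the order. Likewise $\CD=BA$. By Proposition \ref{choice}.(3), $\CD$ is a finitely generated $B$-module on both sides.

Suppose that the right $B$-module $\CD/B$ is not torsion. Then it has a nonzero homomorphism to the skew field of fractions of $B$. Clearing denominators on the left, we get a homomorphism onto a nonzero right ideal $I$ of $B$. By Lemma \ref{dense}, (\ref{W}) and Proposition \ref{choice}.(2),
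$$\CD=B+\CD p+\sum\CD Q_j,\qquad\mbox{hence}\qquad I=Ip+\sum IQ_j .$$
Since $p,Q_j\in W_1$, iteration gives $I\subseteq\bigcap_w\CD\gm^w$. This intersection is zero, because $\CD$ is a projective right $A$-module and $\gm\neq A$. The contradiction shows that $\CD/B$ is torsion. The same holds on the left, and $B=\CD$ by Lemma \ref{LS}.

{\it The case $d=1$}. Now $C=A$, $\ker\d^2=\CD_1$, and $Y$ is finite. Fix $v\in U$ and take $u\in v^2+\CD_3$. Then $\d^4u=24p^2$. With $u_j=\d^ju$, put
\begin{equation}\label{Qcurve}
Q_1=u_3^2-u_2u_4-u_4u_2,\qquad R_1=u_2u_3-2u_1u_4-u_4u_1 .
\end{equation}
The relation $u_5=0$ alone gives $\d Q_1=0$ and $\d R_1=Q_1$. So $Q_1\in A$ and $R_1\in\CD_1$. Near $Y$ write $u=p^2\der_x^4+a\der_x^3+\cdots$. Applying $Q_1$ to the function $1$ gives $Q_1\equiv36a^2\bmod p$. Choose $u$ so that $a$ has no zeros on $Y$. Adding $c\,(\d v)^2$ to $u$, where $c\in A$, changes $Q_1$ by $-384p^4c$. So we may also assume that $K(x,Q_1)=\Frac(A)$.

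Let $B$ be generated by $x$ and $u$. The principal symbol of $u$ vanishes at no point outside $Y$, and the first order symbol of $R_1$ vanishes at no point of $Y$. Since $A$ is finite over $K[x]$, it follows that $\gr\CD$ is finite over $\gr B$. Hence $\CD$ is a finitely generated $B$-module on both sides. The skew field of fractions of $B$ contains $\Frac(A)$ and the first order operator $u_3$, so it contains $\CD$. By Lemma \ref{LS}, $B=\CD$. $\Box$

\section{Two defining relations for the ring of differential operators}\label{secrel}

Let $x,u$ be the generators just constructed. Put
$$S=K\langle x,u\rangle/(\d^{2m}u-(2m)!\,p^m),\qquad J=\ker(S\rightarrow\CD).$$
The ideal $J$ is finitely generated, since $\CD$ is finitely presented. In this section we show that it is generated by one element.

The derivation $\d$ of $S$ is locally nilpotent. So is $\ad(p)$, which is $\d$ composed with a polynomial in the left and right multiplications by $x$. We often use that
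\begin{equation}\label{move}
\ad(p)^\nu(a)=0\quad\Longrightarrow\quad p^{k+\nu}a\in Sp^k\quad\mbox{and}\quad ap^{k+\nu}\in p^kS\qquad(k\geq0).
\end{equation}

\begin{lemma}\label{nonnil}
There is $s_0\in J$ such that, for all $s\in s_0+Sp$ and all $k$, the ideal $(s,p^k)$ equals $S$.
\end{lemma}

{\it Proof}. Define $Q_j,R_j\in S$, $1\leq j\leq N$, by (\ref{Q}) if $d\geq2$ and by (\ref{Qcurve}), with $N=1$, if $d=1$. In both cases (\ref{QR}) holds in $S$ for these $j$, and $\CD p+\sum\CD Q_j\supseteq\CD\gm^c$ for some $c$. Choose $a\in K[x]$ with $ap'^2\equiv1\bmod p$, and put $\tilde u=a^mu$ and $H=\ad(p)^m(\tilde u)$. Then
\begin{equation}\label{top}
\ad(p)^{2m}(\tilde u)\in(2m)!\,p^m+p^{m+1}K[x].
\end{equation}

In $\CD$ we have $H\equiv\d^m(\Delta^m)\bmod W_1$. The right side is $-(E+d/2)$ for $m=1$, and $3E^2+3E+3/2$ for $m=2$, $d=1$. Let $V_r$ be the set of vectors of $\CD/\CD\gm^c$ killed by $\gm^r$. Then $W_1V_{r+1}\subseteq V_r$, and $E$ acts on $V_{r+1}/V_r$ as $-d-r$. So $H$ acts there by a rational number $\gamma_r$, which is positive if $m=1$ and is not an integer if $m=2$. Thus $\prod_{r<c}(H-\gamma_r)\in\CD\gm^c$, and $J$ contains an element
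$$s_0\in\prod_{r<c}(H-\gamma_r)+Sp+\sum SQ_j .$$

Suppose that $S/(s,p^k)\neq0$, and compute in this algebra. We may assume that $v=p^{k-1}\neq0$. We have $0=[p^k,R_j]=kp'Q_jv$, and $p'$ is invertible, so $Q_jv=0$. We claim that
\begin{equation}\label{eig}
Hv=p^m\tilde up^{k-1}=m!\,(1-k)\cdots(m-k)\,v .
\end{equation}
This is clear if $k\leq m$. Otherwise consider $z_i=p^i\tilde up^{k+m-1-i}$ for $0\leq i<k+m$. This sequence vanishes for $i<m$ and for $i\geq k$. By (\ref{top}), its $2m$th differences equal $(2m)!\,v$. Hence $z_i=\prod_{j=0}^{m-1}(i-j)(i-k-j)\,v$, and $i=m$ gives (\ref{eig}).

The eigenvalue in (\ref{eig}) is an integer, and it is $\leq0$ if $m=1$. So it differs from every $\gamma_r$. Therefore $sv\neq0$, a contradiction. $\Box$

Put $\zeta=\d^{2m-1}u/(2m)!$, so that $\d\zeta=p^m$. Let $\Lambda$ be the subalgebra of $S$ generated by $x$ and $\zeta$. Since $[p,\zeta]=p'p^m$, we have $p\Lambda=\Lambda p$. The next lemma compresses relations up to powers of $p$.

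\begin{lemma}\label{sep}
Let $\d^\nu$ kill $a,r_1,\ldots,r_l\in S$, let $M\geq0$, and put $s=a+\sum_{j=1}^lp^M\zeta^{j\nu}r_jp^M$. Then $p^kr_j$ and $r_jp^k$ lie in $\Lambda s\Lambda$ for all large $k$.
\end{lemma}

{\it Proof}. Factor $S$ by the $\Lambda$-subbimodule $\{v\,|\,p^kvp^k\in\Lambda s\Lambda\mbox{ for some }k\}$. On the quotient, $p$ acts injectively from either side. For $v\neq0$ in the quotient, let $\deg v$ be the largest $i$ with $\d^iv\neq0$. Multiplication by $p$ preserves the degree. Left multiplication by $\zeta$ raises it by one, because $\d^{i+1}(\zeta v)=\zeta\d^{i+1}v+(i+1)p^m\d^iv$.

If $j$ is the largest index with $r_j\neq0$ in the quotient, then the $j$th summand of $s$ has degree $\geq j\nu$, and all other nonzero summands have degree $<j\nu$. This contradicts $s=0$. So $p^kr_jp^k\in\Lambda s\Lambda$ for all $j$ and some $k$. As $\ad(p)^\nu(r_j)=0$, for large $k'$ both $p^{k'}r_j$ and $r_jp^{k'}$ lie in $K[p]\,p^kr_jp^kK[p]$. $\Box$

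Apply Lemma \ref{sep} with $a=s_0$, $M=1$ and a generating set of $J$. Call the resulting element $s_1$. It lies in $J\cap(s_0+Sp)$.

{\it Definition}. A left $S$-module $V$ is {\bf $M$-admissible} if $s_1$ kills $\ker p^M=\{v\in V\,|\,p^Mv=0\}$. A statement holds {\bf in admissible modules} if there is an $M$ such that it holds in all $M$-admissible modules.

\begin{lemma}\label{adm}
\begin{enumerate}
\item Given a finite set $\Theta\subseteq J$ and $\nu\geq1$, for each large $k$ the set $\Theta$ kills $p^kV\cap\ker p^\nu$ in admissible modules $V$.
\item For each $k$ there is a finite set $F\subseteq S$, containing $1$, such that $p^kFv=0$ implies $v=0$ in admissible modules.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The space $\ker p^M$ is $\Lambda$-stable. By Lemma \ref{sep} there is $k_0$, independent of $M$, such that $r_jp^{k_0}$ kills it for each generator $r_j$ of $J$. The elements of $\Theta$ are sums of terms $ar_jb$. For large $k$ write $bp^k=p^{k_0}b'$. If $p^{k+\nu}v=0$ and $M$ is large, then $b'v\in\ker p^M$ by (\ref{move}), and so $ar_jb\,p^kv=0$.

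2. By Lemma \ref{nonnil}, $1=\sum a_ip^kf_i+\sum b_is_1c_i$ in $S$. Let $F$ consist of $1$ and the $f_i$. If $p^kFv=0$ then $p^kv=0$. So $c_iv\in\ker p^M$ for large $M$, and $v=0$. $\Box$

The next lemma supplies a {\em fixed} number of operators that serve to raise the order of $p$-torsion by an {\em arbitrary} amount.

\begin{lemma}\label{raise}
There are $\xi_0,\ldots,\xi_g,e_0,\ldots,e_g\in S$ and integers $k_1\leq k_2$ such that the following statements hold in admissible modules $V$, simultaneously for all integers $a\geq0$ and $n\geq1$. Here $G=p^{k_1}V\cap\ker p$ and
$$\sigma_0(a,n)=\prod_{j=0}^{n-1}(e_0+a+j),\qquad\sigma_i(a,n)=e_i^n\quad(i\geq1).$$
\begin{enumerate}
\item If $v\in p^{k_2}V$ and $p^{a+1}v=0$ then $p^{a+n}\xi_i^nv=\frac{(a+n)!}{a!}\,\sigma_i(a,n)\,p^av$.
\item If $w\in G$ and $\sigma_i(a,n)w=0$ for $i=0,\ldots,g$ then $w=0$.
\end{enumerate}
\end{lemma}

{\it Proof}. We first work in $\CD$. The algebra $K+\gm$ is finitely generated, by the Artin--Tate Lemma. Let $e_1,\ldots,e_g\in\gm$ generate it. Since $p'$ is invertible modulo $p$, there are vector fields $\xi_i$ with $[p,\xi_i]\in e_i+Ap$. Let $\xi_0$ be an element of $U$ multiplied by a polynomial inverse of $p'^2$ modulo $p$, and put $e_0=[p,\xi_0]$. Then $e_0\in\CD_1$ and $e_0\equiv-(E+d/2)\bmod W_1$. So the following relations hold in $\CD$:
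\begin{gather}
\ad(p)(\xi_i)\in e_i+\CD p\quad(i\geq0),\qquad \ad(p)^2(\xi_0)\in2p+\CD p^2,\nonumber\\
\ad(p)^j(\xi_i)=0\quad\mbox{for all other pairs $(i,j)$ with }j\geq2,\label{rel1}
\end{gather}
and, for $i,j\geq1$,
\begin{equation}\label{rel2}
[e_i,e_j]=0,\qquad[e_0,e_i]=-e_i+P_i(e_1,\ldots,e_g),\qquad e_0-d/2\in\sum_{i\geq1}\CD e_i ,
\end{equation}
where the polynomials $P_i$ have only terms of degree $\geq2$.

Lift all the elements involved to $S$, and choose $\nu\geq3$ so that $\ad(p)^\nu$ kills the lifted $\xi_i$. The relations (\ref{rel1}) with $j<\nu$ and the relations (\ref{rel2}) become a finite set $\Theta\subseteq J$. Take $k$ from Lemma \ref{adm}.(1), and put $k_1=k+\nu$ and $k_2=k+\nu k_1$.

1. Suppose that $p^{a+1}v=0$, and that $v\in p^kV$ or $a\geq k_1$. The vectors $p^{a+1-j}v$ with $1\leq j\leq\min(a+1,\nu-1)$ lie in $p^kV\cap\ker p^\nu$, so (\ref{rel1}) holds on them. Summing over these $j$, we get
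\begin{equation}\label{step}
p^{a+1}\xi_iv=\sum_j\binom{a+1}{j}\ad(p)^j(\xi_i)\,p^{a+1-j}v=(a+1)\,\sigma_i(a,1)\,p^av .
\end{equation}
Replacing $a$ by $a+1$ gives $p^{a+2}\xi_iv=0$. If $v\in p^{k_2}V$, we can apply (\ref{step}) successively to the vectors $\xi_i^jv$, with $a+j$ in place of $a$. Indeed, $\xi_i^jv\in p^kV$ for $j\leq k_1$ by (\ref{move}), and $a+j\geq k_1$ for larger $j$. This proves statement 1.

2. By (\ref{step}) with $a=k_1$, the space $G$ is stable under $e_0,\ldots,e_g$. The relations (\ref{rel2}) hold on $G$. Let $G_r$ consist of the vectors of $G$ killed by all monomials of degree $r$ in $e_1,\ldots,e_g$, so $G_0=0$. If $w\in G_{r+1}$ and $\mu$ is a monomial of degree $r$, then (\ref{rel2}) gives
$$\mu e_0w=e_0\mu w+r\mu w=(d/2+r)\mu w .$$
So $e_0$ acts on $G_{r+1}/G_r$ as the positive number $d/2+r$, and $\sigma_0(a,n)$ is injective on $\bigcup G_r$. A vector of $G$ killed by $e_1^n,\ldots,e_g^n$ lies in this union. $\Box$

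The mirror versions of Lemmas \ref{adm} and \ref{raise} hold for right modules, with the same $s_1$. We denote their data by $\xi_j'$, $e_j'$, $\sigma_j'$, $G'$. The numbers $g,k_1,k_2$ and the sets $F$ can be taken the same on both sides.

\medskip

{\bf Proof of Theorem \ref{main}}. {\it Construction of $s$}. Let $r_1,r_2,\ldots$ be a finite generating set of $J$ that contains $s_1$. Take $F$ from Lemma \ref{adm}.(2) for $k=k_2$. Fix $M\geq k_2$ so large that this statement, Lemma \ref{raise} and their mirror versions hold in $M$-admissible modules. Put
$$\Omega=\{p^{k_2}fr_jf'p^{k_2}\ |\ f,f'\in F,\ j\geq1\}\subseteq J,$$
and choose $\nu\geq1$ with $\ad(p)^\nu(\Omega)=0$. Number the triples $(y,i,j)\in\Omega\times\{0,\ldots,g\}^2$ by $\tau=1,\ldots,t$. List first those with $i,j\geq1$, then those where exactly one of $i,j$ is zero, and last those with $i=j=0$. Put
$$n=2M+(t+1)\nu,\qquad n_\tau=M+\tau\nu,\qquad Z_\tau=p^{n_\tau}\,\xi_i^n\,y\,\xi_j'^{\,n}\,p^{n-n_\tau}.$$
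Choose $\nu'$ so that $\d^{\nu'}$ kills all $Z_\tau$ and all $r_j$, and define
\begin{equation}\label{s}
s=s_1+\sum_{\tau=1}^tZ_\tau+\sum_jp^M\zeta^{j\nu'}r_jp^M\in J .
\end{equation}

We compute in $\bar S=S/(s)$, and we have to show that all $r_j$ vanish there. Since $s-s_1\in p^MSp^M$, the algebra $\bar S$ is $M$-admissible as a left and as a right module. By Lemma \ref{adm}.(2), used on both sides, it suffices to show that $\Omega$ vanishes in $\bar S$.

Suppose that it does not. By Lemma \ref{sep} and (\ref{move}), each $y\in\Omega$ is killed by a power of $p$ on either side. So there is a largest $l\geq0$ for which one of the elements
$$c_y(b)=p^{l-b}yp^b\qquad(y\in\Omega,\ 0\leq b\leq l)$$
is nonzero. By the maximality of $l$, these elements lie in $G\cap G'$.

{\it The leading equations}. Let $\alpha+\beta=l+n$ with $\alpha,\beta\geq M$. Multiply (\ref{s}) by $p^\alpha$ on the left and by $p^\beta$ on the right. We have $p^\alpha r_jp^\beta=0$, because $p^{k_2}r_jp^{k_2}\in\Omega$ and $n>2k_2$. So the term $s_1$ disappears. So does the last sum, as $p\Lambda=\Lambda p$. Therefore
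\begin{equation}\label{lead}
\sum_\tau p^\alpha Z_\tau p^\beta=0 .
\end{equation}
Let $\tau$ be the number of $(y,i,j)$, and put $b=\beta-n_\tau$ and $a=l-b$. Then $p^\alpha Z_\tau p^\beta=p^{a+n}\xi_i^ny\xi_j'^{\,n}p^{b+n}$. We claim that this is zero unless $0\leq b\leq l$, and that in that range it is a nonzero rational multiple of
\begin{equation}\label{term}
\sigma_i(a,n)\,c_y(b)\,\sigma_j'(b,n).
\end{equation}
If $b<0$ then $p^ay=0$, so $p^{a+n}\xi_i^ny=0$ by Lemma \ref{raise}.(1). The case $b>l$ is symmetric. Otherwise put $v=y\xi_j'^{\,n}p^{b+n}\in p^{k_2}\bar S$. Apply the mirror version of Lemma \ref{raise}.(1) to $p^{a+1}y$ and to $p^ay$. It shows that $p^{a+1}v=0$, and that $p^av$ is a nonzero multiple of $c_y(b)\sigma_j'(b,n)$. Lemma \ref{raise}.(1) for $v$ now proves the claim.

{\it Separation of the terms}. Put $\varepsilon_0=\varepsilon_0'=1$, and $\varepsilon_i=e_i^n$, $\varepsilon_i'=e_i'^{\,n}$ for $i\geq1$. We prove by induction on the number $\tau$ of $(y,i,j)$ that
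\begin{equation}\label{ind}
\varepsilon_i\,c_y(b)\,\varepsilon_j'=0\qquad(0\leq b\leq l).
\end{equation}
By (\ref{term}), this implies that the $\tau$th term of (\ref{lead}) vanishes for all $\alpha,\beta$. Since $\ad(p)^\nu(y)=0$, the $\nu$th differences of the sequence $c_y(b)$ vanish. So it suffices to prove (\ref{ind}) for $b<\nu$.

Take $\beta=n_\tau+b$ and $\alpha=n-n_\tau+l-b$ in (\ref{lead}). The earlier terms vanish by induction. The later ones vanish because $\beta<n_{\tau'}$ for $\tau'>\tau$. Hence (\ref{term}) is zero. There are three cases.
\begin{itemize}
\item If $i,j\geq1$, this is (\ref{ind}).
\item If $i=0$ and $j\geq1$, the vector $w=c_y(b)e_j'^{\,n}\in G$ is killed by $\sigma_0(a,n)$. By the first case it is killed by $e_1^n,\ldots,e_g^n$. So $w=0$ by Lemma \ref{raise}.(2). The case $i\geq1$, $j=0$ is symmetric.
\item If $i=j=0$, the second case shows that $c_y(b)$ is killed by $e_1^n,\ldots,e_g^n$ on the left and by $e_1'^{\,n},\ldots,e_g'^{\,n}$ on the right. Lemma \ref{raise}.(2) gives $c_y(b)\sigma_0'(b,n)=0$, and its mirror version gives $c_y(b)=0$.
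\end{itemize}
Thus all $c_y(b)$ vanish, contrary to the choice of $l$. So $J=(s)$. $\Box$

\section{The least number of defining relations}\label{secmin}

{\bf Proof of Theorem \ref{lower}}. The algebra $\CD$ is not commutative, so $g\geq2$. For the other inequality we count ranks of bimodules of relations (compare \cite{Kas} for matrix rings). Write $\CD^e=\CD\otimes_K\CD^{op}$. A presentation gives the standard exact sequence
$$(\CD^e)^\rho\rightarrow(\CD^e)^g\rightarrow\CD^e\rightarrow\CD\rightarrow0 .$$
Extend scalars to the algebraic closure of $K$, and multiply on both sides by the central idempotent of one component $X'$ of the resulting variety. We get the same sequence for $D=\CD(X')$.

The algebra $D^e$ is a Noetherian domain, since its associated graded algebra is. The module $D$ is a proper factor of $D^e$, so it has rank zero. Hence $\rho\geq g-1$. If $\rho=g-1$, the kernel of the first map is torsion free of rank zero, so it vanishes. Then $D$ has projective dimension $\leq2$ over $D^e$. But Wodzicki's theorem \cite{Wod} states that the Hochschild homology of $D$ is $H_q(D,D)\simeq H_{dR}^{2d-q}(X')$. In particular $H_{2d}(D,D)\neq0$, and so $d\leq1$, a contradiction. $\Box$

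\medskip

{\it Example}. For the Weyl algebra $A_d$, $d\geq2$, a minimal presentation can be written down directly. Let $N=2d-1$, $\d=\ad(x)$, $\zeta=\d^{N-1}u$ and
$$c_i=\sum_{j=0}^{N-i}\frac{(-\zeta)^j}{j!}\,\d^{i+j}u\qquad(0\leq i\leq 2d-3).$$
Let $r_1,\ldots,r_l$ list the elements $[\zeta,c_i]$ and $[c_i,c_j]-\omega_{ij}$, where $(\omega_{ij})$ is the standard symplectic matrix of size $2d-2$. Then
$$A_d\simeq K\langle x,u\rangle\Big/\Big(\d^Nu-1,\ \sum_{j=1}^l\zeta^jr_j\Big).$$
Indeed, the first relation gives $[x,\zeta]=1$, $\d c_i=\d r_j=0$ and $u=\zeta^N/N!+\sum\zeta^ic_i/i!$. Applying $\d^l,\d^{l-1},\ldots$ to the second gives $r_j=0$ for all $j$. So $x,\zeta$ and the $c_i$ satisfy the relations of $A_d$, and the formula for $u$ defines the inverse map.

{\it Example}. Theorem \ref{lower} fails for some curves. For $0\neq f\in K[x]$,
$$\CD(K[x,f^{-1}])\simeq K\langle x,u\rangle/(f\,[u,x]\,f-1),$$
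since the relation says exactly that $f$ is invertible and $[f^2u,x]=1$.

For any smooth irreducible affine curve, the least number of relations is $1$ or $2$ by Theorem \ref{main}. We do not decide between these two values in general.

{\it Question}. {\em For which curves $X$ does $\CD(X)$ have a presentation with one relation?}

\end{document}
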